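\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmM}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\RT}{\operatorname{RT}}
\newcommand{\ET}{\operatorname{ET}}
\newcommand{\Tow}{\operatorname{Tow}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}

\title[Forcing of renormalization towers]{A short proof of the forcing
theorem for renormalization towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The renormalization tower of a cycle of an interval map lists the ratios
of consecutive periods of its block structures. Blokh and Misiurewicz
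proved that towers force one another according to the lexicographic
extension of the order
$4\gg6\gg3\gg8\gg10\gg5\gg\dots\gg2\gg1$, and that each tail of this
extension is the set of towers of some map. We give a short proof of both
statements. The only result of combinatorial dynamics that we quote is
the standard description of forcing by ``connect the dots'' maps. In
particular, the case of cycles with no block structure is proved along
the way.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}\label{s:intro}

A basic question of one-dimensional dynamics is which \emph{cycles}
(periodic orbits) must accompany a given one. The answer depends on how
much we choose to remember about a cycle. If we remember the permutation
that it induces, we get a complicated partial order. If we remember only
its period, then by the Sharkovsky Theorem \cite{sha64} we get the linear
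order
\[
3\succ5\succ7\succ\dots\succ2\cdot3\succ2\cdot5\succ\dots\succ4\succ2\succ1,
\]
whose nonempty tails are exactly the sets of periods of interval maps.
Blokh and Misiurewicz \cite{towers} found a characteristic of cycles that
is much finer than the period and still leads to a linear order. The
purpose of this paper is to give a simple proof of their theorem.

An \emph{interval map} is a continuous map of a compact interval into
itself. Numbering the points of a cycle from left to right, we get a
cyclic permutation. All terms defined for permutations will be used also
for cycles.

\begin{definition}[Block structure]
Let $\pi$ be a cyclic permutation of $\{1,\dots,N\}$. A \emph{block
structure of period $k$} is a partition of this set into $k$ segments,
called \emph{blocks}, that $\pi$ maps onto one another. We allow the
trivial structures, of periods $1$ and $N$, but say that $\pi$ has
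\emph{no block structure} if there are no others. A block structure of
period $2$ is a \emph{division}.
\end{definition}

\begin{definition}[Towers]
A \emph{tower} is a finite string of integers greater than $1$. If
$1=p_0<p_1<\dots<p_r=N$ are the periods of the block structures of $\pi$,
then its \emph{(renormalization) tower} is
\[
\RT(\pi)=(p_1/p_0,\ p_2/p_1,\ \dots,\ p_r/p_{r-1}).
\]
\end{definition}

These ratios are integers by Lemma~\ref{l:blocks}. A fixed point has the
empty tower. (Fixed points are disregarded in \cite{towers}; this makes
no difference, since every interval map has one.) We write $(\T,s)$ for
the tower $\T$ followed by $s$, and we count $\T$ and the empty tower
among the \emph{beginnings} of $\T$.

Consider the following strict order of the positive integers:
\[
4\gg6\gg3\gg\dots\gg4k\gg4k+2\gg2k+1\gg4k+4\gg\dots\gg2\gg1.
\]

\begin{definition}[Order among towers]
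An \emph{infinite tower} is a sequence of positive integers in which a
$1$ can be followed only by $1$s. We identify a tower with the infinite
tower obtained by appending $1$s to it. We write $\N\gg\M$ if
$n_j\gg m_j$ at the first place $j$ where $\N=(n_i)$ and $\M=(m_i)$
differ. For an infinite tower $\K$, let $\Tow(\K)$ be the set of all
finite towers $\M$ with $\K\gg\M$ or $\K=\M$.
\end{definition}

\begin{thmM}[Blokh and Misiurewicz \cite{towers}]
An interval map that has a cycle with tower $\N$ has cycles with all
towers $\M$ such that $\N\gg\M$. Consequently, the towers of its cycles
form the set $\Tow(\K)$ for some infinite tower $\K$. Conversely, each
set $\Tow(\K)$ is the set of towers of the cycles of some interval map.
\end{thmM}

The only earlier proof known to us is the one in \cite{towers}. It starts
from the case of cycles with no block structure, which was settled in
\cite{nbs} by means of over-rotation numbers \cite{bm97} and twist
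patterns. It goes on with an analysis of \v Stefan extensions and with
two theorems on forcing of extensions, \cite[Theorem~2.10.8]{alm} and
\cite[Theorem~9.12]{mn}. The converse uses kneading theory and the
minimal patterns of \cite{mis94}. We need none of these.

Our argument takes place in one piecewise linear map and alternates two
steps. In the first one, a horseshoe or a cycle with no division produces
cycles with no block structure, and they come with a \emph{positive}
multiplier. In the second one, we look immediately to the left of the
leftmost point of such a cycle. There we find an interval with pairwise
disjoint images, which carries a horseshoe unless it captures the cycle
that defined the map. This horseshoe feeds the first step again, and each
round adds one entry to the tower. The entry $2$ comes from a negative
multiplier, by going around the cycle twice.

Several ingredients have earlier sources. Loops of intervals ending at a
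fixed point, and their encoding by loops of points, come from rotation
theory \cite{bm97,bm01}; compare also \cite{bh}. Apart from the sign of
the multiplier, Lemma~\ref{l:nodiv} is essentially contained in
\cite{nbs}, where loops are also lengthened by two arrows. Getting odd
periods from orbits with no division goes back to \cite{lmpy}; see also
\cite{mai}. Proposition~\ref{p:new} does the work of
\cite[Theorem~9.12]{mn}, and the use of positive and negative cycles is
in the spirit of \cite{mn}. The interval in Lemma~\ref{l:frame} is
modeled on the restrictive intervals of unimodal maps \cite{guc}.
Realization by truncated tent maps is taken from \cite{alm,towers}. Our
contribution consists of the direct proofs in Sections~\ref{s:loops}
and~\ref{s:horse}, the induction that joins them, and the treatment of
infinite towers in Theorem~\ref{t:second}.

Section~\ref{s:prelim} introduces the maps we work with, and
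Section~\ref{s:basic} collects elementary properties of towers. The two
steps are carried out in Sections~\ref{s:loops} and~\ref{s:horse}. Main
Theorem is proved in Section~\ref{s:main}.

\section{Preliminaries}\label{s:prelim}

\begin{definition}[Integral maps]
An interval map is \emph{integral} if its domain has integer endpoints,
it sends integers to integers, and it is linear and nonconstant between
any two consecutive integers. The \emph{linear map of} a cyclic
permutation $\pi$ of $\{1,\dots,N\}$, $N\ge2$, is the integral map of
$[1,N]$ that extends $\pi$.
\end{definition}

The following standard fact is the only result that we quote.

\begin{theorem}[{\cite[Section~2.6]{alm}}]\label{t:linear}
Suppose that an interval map $g$ has a cycle with permutation $\pi$. Then
for every cycle of the linear map of $\pi$, the map $g$ has a cycle with
the same permutation up to a flip, and hence with the same tower.
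\end{theorem}

Let $F=f^n$ be an iterate of an integral map $f$. Then:
\begin{enumerate}
\item[(I1)] $F$ is piecewise linear and its slopes are nonzero integers;
\item[(I2)] the value of $F$ at any local extremum (also at an endpoint
of the domain) is an integer.
\end{enumerate}
Indeed, if $F(c)$ is not an integer, then none of $c,\dots,f^{n-1}(c)$
is, so $F$ is linear and nonconstant on a two-sided neighborhood of $c$.

A cycle of $f$ either consists of integers or contains none. We call it
an \emph{integer} cycle in the first case and \emph{regular} in the
second. If $Q$ is a regular cycle of period $p$, then $f^p$ is linear
near each point of $Q$, with the same slope. We call $Q$ \emph{positive}
or \emph{negative} according to the sign of this slope.

\begin{definition}[Extended tower]
The \emph{extended tower} $\ET(Q)$ of a regular cycle $Q$ is $\RT(Q)$ if
$Q$ is positive, and $(\RT(Q),2)$ if $Q$ is negative.
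\end{definition}

\section{Basic facts about towers}\label{s:basic}

\begin{lemma}\label{l:blocks}
Let $\pi$ be a cyclic permutation.
\begin{enumerate}
\item[(a)] If $\pi$ has block structures of periods $k<l$, then $k$
divides $l$ and the second partition refines the first.
\item[(b)] Suppose that $\pi$ has a block structure with $n$ blocks of
size $s$, and that the permutation of the blocks has tower $\T$. Then
$\RT(\pi)$ begins with $\T$. It equals $\T$ if $s=1$. It equals $(\T,s)$
if $s\ge2$ and the restriction of $\pi^n$ to some block has no block
structure.
\end{enumerate}
\end{lemma}

\begin{proof}
The blocks of a structure of period $k$ are the orbits of $\pi^k$ and
have equal sizes. So the leftmost block for $k$ contains the leftmost
block for $l$, and with it both $1$ and $\pi^l(1)$. Hence $k$ divides
$l$, and (a) follows. By (a), the structures of period at most $n$ are
obtained by merging the given blocks, so they correspond to the block
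structures of the permutation of the blocks. A structure of period
strictly between $n$ and $ns$ would induce a nontrivial structure on each
given block. This proves (b).
\end{proof}

\begin{definition}[Frames]
An interval $K$, not necessarily closed, is a \emph{frame of period $n$}
for $f$ if $K,f(K),\dots,f^{n-1}(K)$ are pairwise disjoint. The
\emph{tower of the frame} is the tower of the cyclic permutation
$K\mapsto f(K)\mapsto\dots\mapsto f^{n-1}(K)\mapsto K$ of these
intervals, numbered from left to right.
\end{definition}

If such a frame has tower $\T$ and contains a cycle $Y$ of $f^n$, then
the sets $f^i(Y)$ are blocks of the $f$-orbit of $Y$, and
Lemma~\ref{l:blocks}(b) applies. In particular, the tower of this orbit
begins with $\T$.

Next we give a test for the absence of block structure. A cyclic word is
\emph{primitive} if no nontrivial rotation preserves it.

\begin{lemma}\label{l:word}
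Let $F^s(y)=y$. If the cyclic word formed by the signs of
$F^{i+1}(y)-F^i(y)$, $0\le i<s$, is primitive, then the cycle of $y$ has
period $s$ and no block structure.
\end{lemma}

\begin{proof}
If the period is $k<s$, then the rotation by $k$ preserves the word. The
same is true if there is a block structure of period $k$ with $1<k<s$,
because each block is mapped to another one, and so all its points move
in the same direction.
\end{proof}

\begin{lemma}\label{l:tails}
Let $\mathcal A$ be a nonempty set of towers that contains with each $\N$
all towers $\M$ with $\N\gg\M$. Then $\mathcal A=\Tow(\K)$ for some
infinite tower $\K$.
\end{lemma}

\begin{proof}
Every nonempty set of positive integers has a $\gg$-greatest element.
Append $1$s to the members of $\mathcal A$, and define
$\K=(k_1,k_2,\dots)$ by letting $k_j$ be the $\gg$-greatest number for
which some member starts with $(k_1,\dots,k_j)$. No member exceeds $\K$,
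and if $\K$ contains a $1$, then $\K$ is a member. If $\K\gg\M$ with the
first difference at place $j$, then a member starting with
$(k_1,\dots,k_j)$ exceeds $\M$, so $\M\in\mathcal A$.
\end{proof}

\section{Loops and cycles with no block structure}\label{s:loops}

In this section $F$ is an iterate of an integral map $f$. We look for
cycles of the following kind.

\begin{definition}[Seeds]
For $s\ge3$, an \emph{$s$-seed} of $F$ is a cycle of $F$ of period $s$
with no block structure, at some point of which $F^s$ has a positive
one-sided slope. A \emph{$2$-seed} is a fixed point at which $F$ has a
negative one-sided slope.
\end{definition}

Lemma~\ref{l:blocks}(b) and the definition of $\ET$ give the following
statement, in which the case $s=2$ is no longer exceptional.

\begin{lemma}\label{l:seed}
Suppose that a frame of period $n$ with tower $\T$ contains an $s$-seed
of $f^n$, $s\ge2$, and that the $f$-orbit $Q$ of this seed is regular.
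Then $\ET(Q)=(\T,s)$.
\end{lemma}

Let $z$ be a fixed point of $F$. For $x\ne z$, denote by $I(x)$ the
closed interval with endpoints $z$ and $x$. For $x,y\ne z$ we draw an
\emph{arrow} $x\to y$ if $y\in F(I(x))$; then $I(y)\subset F(I(x))$. An
arrow remains an arrow if we move its start away from $z$ or its end
toward $z$. It is \emph{straight} if $x$ and $y$ are on the same side of
$z$, and \emph{crossing} otherwise. A \emph{loop} of length $s$ is a
sequence of arrows $x_0\to x_1\to\dots\to x_s=x_0$. Every loop has an
even number of crossing arrows.

\begin{lemma}\label{l:loop}
Suppose that a loop $x_0\to\dots\to x_s=x_0$ has a straight arrow, and
that on the side of this arrow the slope of $F$ at $z$ is negative. Then
there is a point $y$ such that $F^s(y)=y$,
$F^i(y)\in I(x_i)\setminus\{z\}$ for $0\le i<s$, and $F^s$ has a positive
one-sided slope at $y$.
\end{lemma}

\begin{proof}
Set $a_s=z$ and $b_s=x_0$. For $i=s-1,\dots,0$, let $b_i$ be the preimage
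of $b_{i+1}$ in $I(x_i)$ closest to $z$, and let $a_i$ be the preimage of
$a_{i+1}$ in $I(b_i)$ closest to $b_i$. They exist by the Intermediate
Value Theorem, and the intervals $J_i\subset I(x_i)$ with endpoints
$a_i,b_i$ satisfy $F(J_i)=J_{i+1}$. If $a_0=z$, then all $a_i$ equal $z$,
and at the straight arrow the equality $F(J_i)=J_{i+1}$ contradicts the
assumption on the slope. Thus $z\notin J_0$.

By symmetry, assume that $x_0>z$. Then $F^s(a_0)=z<a_0$ and
$F^s(b_0)=x_0\ge b_0$. At the smallest fixed point $y$ of $F^s$ in $J_0$,
the left slope of $F^s$ is at least $1$. Since $y$ is periodic and
$y\ne z$, its orbit avoids $z$.
\end{proof}

We say that $F$ has a \emph{horseshoe} on $(u,v)$ if $F(u)=F(v)=v$ and
$F(c)\le u$ for some $c\in(u,v)$.

\begin{lemma}\label{l:horse}
If $F$ has a horseshoe on $(u,v)$, then $(u,v)$ contains an $s$-seed of
$F$ for every $s\ge2$.
\end{lemma}

\begin{proof}
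Let $z$ and $w$ be the fixed points closest to $c$ on the left and on the
right. Then $u<z<c<w\le v$, and $F(x)<x$ on $(z,w)$. The right slope at
$z$ is less than $1$, so by (I1) it is negative, and $z$ is a $2$-seed.
For $s\ge3$ apply Lemma~\ref{l:loop} to the loop
$w\to w\to\dots\to w\to u\to w$ of length $s$. The resulting orbit visits
both sides of $z$, so it avoids $w$ and $u$, whose images are fixed. Thus
it makes $s-1$ moves to the left, starting in $(z,w)$, and one move to
the right, starting in $(u,z)$. By Lemma~\ref{l:word} it is an $s$-seed.
\end{proof}

The next lemma is where the order $\gg$ appears.

\begin{lemma}\label{l:nodiv}
Let $X$ be a cycle of $F$ of period $m\ge3$ with no division. Suppose
that $F$ has only one fixed point $z$ in the convex hull $K$ of $X$. Then
$K$ contains an $s$-seed of $F$ for every $s\ge2$ with $m\gg s$.
\end{lemma}

\begin{proof}
The points of $K$ to the left of $z$ move to the right, and those to the
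right of $z$ move to the left. By (I1) both slopes at $z$ are negative,
so $z$ is a $2$-seed.

Let $s\ge3$. We use loops with vertices in $X$. For a point given by
Lemma~\ref{l:loop}, the word from Lemma~\ref{l:word} records on which
side of $z$ the vertices lie. A rotation preserving this word preserves
the set of straight arrows. So it is enough to find a loop of length $s$
that has either exactly one straight arrow, or exactly two that cut it
into unequal arcs. We use two operations.

\emph{Deletion.} If $x\to y$ is straight, then $y\in I(x)$, by the
direction in which points move. So $x\to y\to y'$ can be replaced by
$x\to y'$. The loop loses one straight arrow and keeps the number of
crossing ones.

\emph{Insertion.} For every $x\in X$ there is $x'\in X$ on the other side
of $z$ with $x\to x'\to x$. Indeed, let for instance $x<z$, and set
$x'=\max F(X\cap[x,z])$. Then $x\to x'$, and $x'>z$ because the last
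point of $X$ before $z$ moves to the right. If there were no arrow
$x'\to x$, then $F$ would map $X\cap[x,x']$ injectively into
$X\cap(x,x']$, which is impossible. So we can add two crossing arrows to
a loop at any vertex.

Set $\mu=m$ if $m$ is even and $\mu=2m$ if $m$ is odd. The relation
$m\gg s$ implies that
\begin{equation}\label{e:mu}
\mu<s\ \text{ if $s$ is even},\qquad \mu\le2s\ \text{ if $s$ is odd}.
\end{equation}
Following the orbit $X$ for $\mu$ steps, we get a loop. It has a straight
arrow, since $X$ has no division, and the number of its straight arrows
is even, since $\mu$ is even. By deletions we get a loop $L$ of even
length at most $\mu$ with exactly two straight arrows. They cut the
vertices of $L$ into two arcs.

If $s$ is even, bring the length to $s$ by insertions in an arc that is
not shorter than the other. By \eqref{e:mu} at least one insertion is
made, so the arcs become unequal.

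If $s$ is odd, bring the length to $2s$ by insertions. Now one of the
arcs has at least $s$ vertices. Starting with the straight arrow that
enters this arc, split the loop into two paths of length $s$. Each path
has one straight arrow and $s-1$ crossing ones. As $s-1$ is even, the two
common endpoints of the paths lie on the same side of $z$. One of the
paths ends at least as far from $z$ as it starts. Redirecting its last
arrow to its starting point, we get a loop of length $s$ with exactly one
straight arrow.
\end{proof}

\section{Horseshoes next to cycles}\label{s:horse}

Let $f$ be an integral map, and let $v$ be a noninteger fixed point of an
iterate $F$ of $f$, at which the slope of $F$ is positive. Denote by
$U(F,v)$ the component of the set $\{x:F(x)<v\}$ whose right endpoint is
$v$.

\begin{lemma}\label{l:alt}
Let $U=U(F,v)$. Either $F$ has a horseshoe on $U$, or $F(U)\subset U$ and
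$U$ contains an integer.
\end{lemma}

\begin{proof}
The interval $U$ is open in the domain of $f$, and $F=v$ at those
endpoints of $U$ that do not belong to $U$. So $F|_U$ attains its minimum
at some $c\in U$, and $F(c)$ is an integer by (I2). If $F(c)\in U$, then
$F(U)=[F(c),v)\subset U$. Otherwise $U=(u,v)$ with $F(u)=v$ and
$F(c)\le u$.
\end{proof}

\begin{lemma}\label{l:frame}
Let $Q$ be a regular cycle of period $p$ and let $v=\min Q$. Set $n=p$ if
$Q$ is positive and $n=2p$ if $Q$ is negative. Then $U=U(f^n,v)$ is a
frame of period $n$ with tower $\ET(Q)$.
\end{lemma}

\begin{proof}
Let $0<j<n$. If $f^j(x)=v$, then $f^n(x)\in Q$, so $f^n(x)\ge v$ and
$x\notin U$. Thus the interval $f^j(U)$ does not contain $v$. It contains
points greater than $v$, because either $f^j(v)>v$, or $j=p$ and $f^p$ is
decreasing near its fixed point $v$. Hence $f^j(U)$ lies to the right of
$v$, while $f^n(U)$ lies to the left of $v$. If $f^i(U)$ met $f^j(U)$ for
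some $0\le i<j<n$, then $f^{n-j+i}(U)$ would meet $f^n(U)$, a
contradiction. So $U$ is a frame.

The intervals $f^i(U)$, $0\le i<n$, are ordered like the points $f^i(x)$
for $x\in U$ close to $v$. If $n=p$, this is the order of the points of
$Q$. If $n=2p$, these points form two-point blocks ordered like $Q$, and
the tower is $(\RT(Q),2)$ by Lemma~\ref{l:blocks}(b).
\end{proof}

Call a tower $\T$ \emph{new} for $f$ if no integer cycle of $f$ has a
tower beginning with $\T$.

\begin{proposition}\label{p:new}
If an integral map $f$ has a regular cycle whose extended tower $\T$ is
new, then $f$ has cycles with all towers that begin with $\T$.
\end{proposition}

\begin{proof}
Take the frame $U$ of period $n$ from Lemma~\ref{l:frame}. The $f$-orbit
of any cycle of $f^n$ contained in $U$ has a tower beginning with $\T$,
so it is regular. This rules out the second possibility in
Lemma~\ref{l:alt}, where the $f^n$-orbit of an integer would end in an
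integer cycle inside $U$. Thus $f^n$ has a horseshoe on $U$, and by
Lemma~\ref{l:horse} the frame $U$ contains an $s$-seed of $f^n$ for each
$s\ge2$.

The $f$-orbit of a $2$-seed has tower $\T$. Moreover, by
Lemma~\ref{l:seed}, for each $s\ge2$ there is a regular cycle with
extended tower $(\T,s)$. This tower is again new, so the proposition
follows by induction on the number of entries added to $\T$.
\end{proof}

\section{Main Theorem}\label{s:main}

\begin{theorem}[First claim of Main Theorem]\label{t:first}
If an interval map $g$ has a cycle with tower $\N$ and $\N\gg\M$, then
$g$ has a cycle with tower $\M$. The set of towers of the cycles of $g$
is $\Tow(\K)$ for some infinite tower $\K$.
\end{theorem}

\begin{proof}
The second statement follows from the first one and Lemma~\ref{l:tails}.
Let $f$ be the linear map of the permutation of the given cycle. Its only
integer cycle $P$ has tower $\N$, and by Theorem~\ref{t:linear} it is
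enough to find a cycle of $f$ with tower $\M$.

Let $\T$ be a beginning of $\N$ and $n$ the product of its entries. Then
$P$ has a block structure of period $n$, and $f$ maps the convex hulls of
its blocks onto one another. Each hull is a frame of period $n$ with
tower $\T$ and contains a fixed point of $f^n$. The orbit of this point
has tower $\T$. This settles the case when $\M$ is a beginning of $\N$.

In the remaining case there is a tower $\T$ such that $\N$ begins with
$(\T,m)$ and $\M$ begins with $(\T,s)$, where $m\gg s\ge2$, and hence
$m\ge3$. By the case already settled, we may replace the given cycle by
one with tower $(\T,m)$. So assume that $\N=(\T,m)$, keep the notation
above, and set $F=f^n$. Each of the $n$ blocks is a cycle of $F$ of
period $m$. If all of them had a division, their halves would form a
block structure of $P$ of period $2n$, which is impossible since
$n<2n<nm$. So some block $X$ has no division. Let $K$ be its convex hull.

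We claim that $K$ contains an $s$-seed of $F$. If $F$ has only one fixed
point in $K$, this is Lemma~\ref{l:nodiv}. Suppose that it has more. They
are not integers, so $F$ is linear near each of them. The graph of $F$
cannot cross the diagonal downward at all of them, so at one of them,
$v$, the slope is positive. Some point of $X$ to the left of $v$ is
mapped to the right of $v$, and therefore $U=U(F,v)$ is contained in $K$.
If $U$ were $F$-invariant and contained an integer, it would contain all
of $X$, whereas $\max X>v$. By Lemma~\ref{l:alt}, $F$ has a horseshoe on
$U$, and the claim follows from Lemma~\ref{l:horse}.

The $f$-orbit $Q$ of the seed has period $n$ or $ns$, not $nm$, so it is
regular. By Lemma~\ref{l:seed}, $\ET(Q)=(\T,s)$. This tower is new,
because it is not a beginning of $(\T,m)$. By Proposition~\ref{p:new},
$f$ has a cycle with tower $\M$.
\end{proof}

For the converse we truncate the tent map. To agree with
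Section~\ref{s:horse}, we turn it upside down.

\begin{theorem}[Second claim of Main Theorem]\label{t:second}
For every infinite tower $\K$ there is an interval map whose set of
towers of cycles is $\Tow(\K)$.
\end{theorem}

\begin{proof}
The map $V(x)=2|x|-1$ of $[-1,1]$ is integral and has a horseshoe on
$(-1,1)$. Its only integer cycle is $\{1\}$, so all nonempty towers are
new. By Lemma~\ref{l:horse}, for each $s\ge2$ it has a regular cycle with
extended tower $(s)$. By Proposition~\ref{p:new}, it has cycles with all
towers. There are finitely many cycles of each period, so we can define
\[
h(\M)=\max\{\min Q:\ Q\text{ is a cycle of $V$ with tower }\M\}.
\]

The set $H$ of those $h\in[-1,1]$ for which $V^i(h)\ge h$ for all $i$ is
closed and contains all numbers $h(\M)$. For $h\in H$ let
$V_h=\max(V,h)$. The orbits of $h$ under $V$ and $V_h$ coincide, and
$V_h(x)=V(x)$ whenever $V_h(x)\ne h$. Hence the cycles of $V_h$ are
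exactly the cycles of $V$ contained in $[h,1]$, and so
\begin{equation}\label{e:trunc}
V_h\text{ has a cycle with tower }\M\quad\Longleftrightarrow\quad
h(\M)\ge h.
\end{equation}
Apply Theorem~\ref{t:first} to $V_{h(\N)}$. Since different cycles are
disjoint, we get
\begin{equation}\label{e:mono}
\N\gg\M\quad\Longrightarrow\quad h(\N)<h(\M).
\end{equation}
If $\K$ is a finite tower followed by $1$s, then \eqref{e:trunc} and
\eqref{e:mono} show that $V_{h(\K)}$ is the required map.

Now let $\K=(k_1,k_2,\dots)$ with all $k_j>1$. Set
$\K_j=(k_1,\dots,k_j)$ and $h_j=h(\K_j)$. By \eqref{e:mono}, the numbers
$h_j$ decrease strictly to some $h\in H$. If $\K\gg\M$, then
$\K_j\gg\M$ for large $j$, so $h(\M)>h$. If $\M\gg\K$, then
$\M\gg\K_j$ for all $j$, so $h(\M)\le h$. In view of \eqref{e:trunc}, it
remains to exclude the equality $h(\M)=h$. We will show that $h$ is not
periodic for $V$.

Suppose that $h$ has period $p$. Since $h<1$, its cycle is regular, and
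$V^p$ is linear near $h$ with slope $\lambda=\pm2^p$. Fix $i$ with
$r=k_1\cdots k_i>p$. If $j>i$ is large enough, then
\[
V^{lp}(h_j)=h+\lambda^l(h_j-h)\qquad\text{for }0\le l\le r.
\]
As $V^p(h_j)\ge h_j>h$, we have $\lambda=2^p$. Thus $V^p(h_j)$ lies
between $h_j$ and $V^{rp}(h_j)$. The cycle of $h_j$ has a block structure
of period $r$, in which the last two points belong to one block. Then
$V^p(h_j)$ belongs to this block too, so $r$ divides $p$. This
contradicts $r>p$.
\end{proof}

\end{document}
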